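\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{A Residue Proof of the $p$-Adic Annihilation\\ of Moonshine Hauptmoduln}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Marks and Tyler proved that many Hauptmoduln of monstrous moonshine tend to zero $p$-adically under iteration of $U_p$, for some prime $p\le 11$. Their argument uses $p$-adic modular forms for $p\ge5$, modular equations for $p=2,3$, and machine computation in both ranges. We give a short proof of their full theorem which treats the five primes together and can be checked by hand. It rests on one application of the residue theorem, the valence formula, and the first few terms of seven $q$-series.
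\end{abstract}

\section{Introduction and statement of results}

Monstrous moonshine began with McKay's remark that the coefficient $196884$ of
\[
J(\tau)=j(\tau)-744=q^{-1}+196884q+\cdots,\qquad q=e^{2\pi i\tau},
\]
exceeds by one the dimension of an irreducible representation of the monster. Conway and Norton \cite{CN} went on to attach a genus zero group to every element of the monster, and Borcherds \cite{Bo} proved that the graded trace of the element on the moonshine module is the Hauptmodul $q^{-1}+O(q)$ of that group. There are $171$ such Hauptmoduln, all with integer coefficients. They are labelled by symbols $n|h{+}S$, which we recall in Section~\ref{ssec:groups}.

The arithmetic of the coefficients of $J$ was studied earlier. Lehner \cite{Le1,Le2} and Atkin \cite{At} showed, for primes $p\le11$, that the coefficient of $q^m$ is divisible by $p^\ell$ whenever $m$ is. Put
\[
\Big(\sum a(m)q^m\Big)\Big|U_p=\sum a(pm)q^m,
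\]
and call a series $f$ \emph{$p$-adically annihilated} if the coefficients of $f|U_p^\ell$ tend to zero $p$-adically, uniformly, as $\ell\to\infty$. Chen, Marks and Tyler found that many moonshine Hauptmoduln share this property with $J$. Our purpose is to give a simpler proof of their main theorem.

\begin{Theorem}[{\cite[Theorem 1.1]{CMT}}]\label{thm:main}
Let $p$ be a prime. The moonshine Hauptmodul with symbol $n|h{+}S$ is $p$-adically annihilated in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $p$ divides $h$;
\item[$(b)$] $p=2$ and the symbol is $12$ or $28{+}7$, or $p=3$ and the symbol is $18$ or $36{+}4$;
\item[$(c)$] the symbol appears in row $p$ of Table~{\rm\ref{tbl:main}}.
\end{enumerate}
\end{Theorem}

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
$p$ & families\\ \hline
$2$ & $\{1,\ 2{+},\ 2,\ 4{+},\ 4,\ 8{+},\ 8,\ 16{+},\ 16,\ 32{+}\}$, \ $\{3{+},\ 6{+},\ 6{+}3,\ 12{+},\ 12{+}3,\ 24{+}\}$,\\
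 & $\{3|3,\ 6|3,\ 12|3{+}\}$, \ $\{5{+},\ 10{+},\ 10{+}5,\ 20{+}\}$, \ $\{11{+},\ 22{+},\ 22{+}11,\ 44{+}\}$\\ \hline
$3$ & $\{1,\ 3{+},\ 3,\ 9{+},\ 9,\ 27{+}\}$, \ $\{2{+},\ 6{+},\ 6{+}2,\ 18{+},\ 18{+}2,\ 54{+}\}$, \ $\{8|4{+},\ 24|4{+}2\}$\\ \hline
$5$ & $\{1,\ 5{+},\ 5,\ 25{+}\}$, \ $\{2{+},\ 10{+},\ 10{+}2,\ 50{+}\}$, \ $\{3{+},\ 15{+}\}$, \ $\{3|3,\ 15|3\}$,\\
 & $\{4|2{+},\ 20|2{+}\}$, \ $\{6{+},\ 30{+}\}$, \ $\{6|3,\ 30|3{+}10\}$, \ $\{7{+},\ 35{+}\}$, \ $\{8|4{+},\ 40|4{+}\}$,\\
 & $\{8|4\}$, \ $\{12|3{+}\}$, \ $\{16|2{+}\}$, \ $\{21|3{+}\}$, \ $\{24|4{+}6\}$\\ \hline
$7$ & $\{1,\ 7{+},\ 7\}$, \ $\{2{+},\ 14{+}\}$, \ $\{3|3,\ 21|3{+}\}$, \ $\{4|2{+},\ 28|2{+}\}$, \ $\{8|4{+}\}$\\ \hline
$11$ & $\{1,\ 11{+}\}$, \ $\{3|3\}$, \ $\{4|2{+}\}$
\end{tabular}
\caption{The groups of Theorem~\ref{thm:main}(c), in $30$ families.}\label{tbl:main}
\end{table}

The three cases together make up exactly the list in \cite[Table 4.1]{CMT}. We have sorted the groups in case (c) into families according to the prime-to-$p$ part of the symbol. That part is written first, and we call it the \emph{base group} of the family. The result on power maps in \cite[Theorem 1.2]{CMT} can be read off from the list.

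The proof in \cite{CMT}, which is the only earlier proof we know, has two branches. For $p\ge5$ it extends Serre's $p$-adic modular forms and the weight filtration to $n|h$-type groups, and computes the resulting ordinary spaces by machine. For $p=2,3$ it uses compression formulas, checked on up to $2500$ coefficients, and then applies Lehner's method of modular equations to six groups.

We use none of these tools. If a Hauptmodul were not annihilated, then one of its iterates, divided by a power of $p$, would be a modular function $f$ with $f|U_p^\ell\not\equiv0\pmod p$ for every $\ell$. We apply the residue theorem to weight two forms
\[
f\cdot G^{p^\ell}\cdot(E^*)^m,
\]
where $G$ has negative weight and $E^*\equiv1\pmod p$ is an Eisenstein series. This shows that $(f|U_p^\ell)G$ has constant term zero modulo $p$. For $23$ of the $30$ families, the valence formula supplies enough forms $G$ to force $f|U_p^\ell\equiv0$. The other seven families need at most nine terms of some explicit series. The argument does not recover the exponents of Lehner and Atkin or the rates in \cite[Section 4.3]{CMT}, which are not part of Theorem~\ref{thm:main}.

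The two ingredients of this weight two form are known. Jin, Ma and Ono \cite[Theorem 2.5]{JMO}, building on Choie, Kohnen and Ono \cite{CKO}, used the constant term of $fG^{p^\ell}E_{p-1}^m$ to prove congruences modulo $p$ in level one; see \cite{CC,DJ,Ne} for related results. The series $E^*$ is Serre's device for removing $p$ from the level \cite[Lemme 8 and Th\'eor\`eme 10]{Se}. Our observation is that putting them into a single residue computation replaces both branches of the earlier proof. For $p\ge5$ the outcome, Proposition~\ref{prop:key}, is a version of the contraction of $U_p$ to weight $p-1$ found in \cite{Se} and extended in \cite{CMT}. From \cite{CMT} we also take the statement of Lemma~\ref{lem:level}(a), the averaging of Eisenstein series against a Legendre symbol, and the fact that $U_p$ acts as zero in cases (a) and (b). All of these are proved again below. The pairing of bases in weights $k$ and $2-k$ is familiar from \cite{DuJ}. Finally, Wang \cite{Wa} has recently used overconvergent forms to obtain general rates for $U_p$ on $\G_0(N)$ when $p\ge5$.

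The paper is arranged as follows. Section~\ref{sec:prelim} describes the groups and constructs two auxiliary forms. Section~\ref{sec:residue} contains the residue computation, and Section~\ref{sec:ann} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We first recall the groups, then show that $U_p$ lowers the power of $p$ in the level, and then construct the forms needed in Section~\ref{sec:residue}. All weights are even. For $\gamma$ with bottom row $(C,D)$ we put $(F|_k\gamma)(\tau)=(\det\gamma)^{k/2}(C\tau+D)^{-k}F(\gamma\tau)$. A form is \emph{weakly holomorphic} if it is holomorphic on $\HH$ and meromorphic at the cusps. We write $\theta=q\,d/dq$, and $\CT$ for the constant term of a series.

\subsection{Groups of type $n|h$}\label{ssec:groups}

Let $h$ divide both $n$ and $24$, and put $N=nh$ and $M=n/h$. Let $S$ be a set of exact divisors of $M$ which is a group under $(e,e')\mapsto ee'/\gcd(e,e')^2$. The group $\G=n|h{+}S$ consists of the M\"obius transformations
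\begin{equation}\label{eq:matrix}
\gamma=\begin{pmatrix}ae&b/h\\ cn&de\end{pmatrix},\qquad a,b,c,d\in\Z,\qquad \det\gamma=e\in S.
\end{equation}
In the variable $z=h\tau$, it is $\G_0(M)$ extended by the Atkin--Lehner involutions indexed by $S$. In a symbol, one omits $h$ if $h=1$, omits $1$ from $S$, and writes a bare $+$ if $S$ contains every exact divisor of $M$.

For $e\in S$, let $\hat e$ be the exact divisor of $N$ with the same prime factors as $e$, and let $W_{\hat e}$ be any Atkin--Lehner matrix of level $N$ and determinant $\hat e$. Then $\G$ is generated by
\begin{equation}\label{eq:gens}
\G_0(N),\qquad W_{\hat e}\ \ (e\in S),\qquad x=\begin{pmatrix}1&1/h\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\n&1\end{pmatrix}.
\end{equation}
Indeed, $W_{\hat e}$ is a scalar multiple of a matrix \eqref{eq:matrix} of determinant $e$, so we may assume $e=1$. Left multiplication by a power of $x$ makes $a$ prime to $h$. A power of $y$ on the left and a power of $x$ on the right then make $c$ and $b$ divisible by $h$.

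Now let $\G$ be one of the $171$ moonshine symbols. Put $\epsilon=1$ if $M\in S$, and $\epsilon=-1$ otherwise. We use the following standard description of the Hauptmodul \cite{CN,Fe}. There is a character $\lambda$ of $\G$ with
\begin{equation}\label{eq:lambda}
\lambda(\G_0(N))=\lambda(W_{\hat e})=1,\qquad \lambda(x)=\zeta^{-1},\qquad \lambda(y)=\zeta^{\epsilon},\qquad\text{where }\zeta=\exp(2\pi i/h).
\end{equation}
Its kernel $\G_\lambda$ has genus zero, and the Hauptmodul $\T=q^{-1}+O(q)$ is an isomorphism from $\G_\lambda\backslash\HH^*$ to $\mathbb P^1$ satisfying $\T\circ\gamma=\lambda(\gamma)\T$ for $\gamma\in\G$. Taking $\gamma=x$, we see that
\begin{equation}\label{eq:support}
\text{every exponent occurring in $\T$ is congruent to $-1$ modulo $h$.}
\end{equation}

\subsection{Action of $U_p$ on the level}

From now until the end of Section~\ref{sec:residue}, fix a prime $p$ and a base group $\G=n|h{+}S$ in row $p$ of Table~\ref{tbl:main}, with Hauptmodul $\T$. Then $p\nmid N$, so the matrices \eqref{eq:matrix} can be reduced modulo $p$. Also $p^2\equiv1\pmod h$, because $h$ divides $24$. Let
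\[
\G[p^\alpha]=p^\alpha n|h{+}S,\qquad \G_\lambda[p^\alpha]=\G_\lambda\cap\G[p^\alpha]
\]
be the subgroups defined by $p^\alpha\mid c$ in \eqref{eq:matrix}. Let $R$ be the set of weakly holomorphic modular functions on $\G_\lambda[p]$ whose expansions lie in $q\Z[[q]]$.

For $\gamma\in\G[p]$, define $\gamma^*\in\G$ by $\gamma^*(p\tau)=p\,\gamma(\tau)$. In \eqref{eq:matrix}, this replaces $(b,c)$ by $(pb,c/p)$ and preserves the determinant.

\begin{Lemma}\label{lem:level}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] For $\alpha\ge1$, the operator $U_p$ takes weakly holomorphic modular functions on $\G_\lambda[p^{\alpha+1}]$ to ones on $\G_\lambda[p^\alpha]$. In particular it preserves $R$.
\item[$(b)$] If $\T'$ is the Hauptmodul of a group in the family of $\G$, then $\T'|U_p^\ell\in R$ for all large $\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $\lambda(\gamma^*)=\lambda(\gamma)^p$ on $\G[p]$, as one sees on its generators \eqref{eq:gens}. Both sides are $1$ on $\G_0(pN)$ and on the matrices $W_{\hat e}$ of level $pN$, while $x^*=x^p$ and $(y^p)^*=y$. Hence $\gamma\mapsto\gamma^*$ maps $\G_\lambda[p^{\alpha+1}]$ onto the subgroup of $\G_\lambda[p^\alpha]$ whose elements are diagonal modulo $p$. The translations $\tau\mapsto\tau+j$ with $0\le j<p$ represent the cosets of this subgroup. If $f$ is invariant under $\G_\lambda[p^{\alpha+1}]$, then $f(\tau/p)$ is invariant under the subgroup, and its trace to $\G_\lambda[p^\alpha]$ is $\sum_jf((\tau+j)/p)=p\,f|U_p$.

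(b) The group has the form $\G'=p^\alpha n|h{+}S'$ with $S\subseteq S'$, so it contains $\G[p^\alpha]$. Let $\lambda'$ and $\epsilon'$ be its character and sign. By \eqref{eq:gens} and \eqref{eq:lambda}, we have $\lambda'=\lambda$ on $\G[p^\alpha]$ provided that they agree at $y^{p^\alpha}$, that is, provided that $\epsilon'\equiv p^\alpha\epsilon\pmod h$. This is automatic if $\alpha=0$ or $h\le2$. It also holds in the other cases, which are
\[
\begin{array}{c|ccccccc}
\G'&6|3&12|3{+}&24|4{+}2&15|3&30|3{+}10&40|4{+}&21|3{+}\\ \hline
\epsilon'&-1&1&-1&-1&1&1&1\\
p^\alpha\epsilon&2&4&3&5&-5&5&7
\end{array}
\]
Thus $\T'$ is invariant under $\G_\lambda[p^\alpha]$. Since $\T'|U_p\in q\Z[[q]]$, part (a) finishes the proof.
\end{proof}

\subsection{Two auxiliary forms}

Extend the $p$-adic valuation $v$ to $\C$, with valuation ring $\OO$ and maximal ideal $\mm$. For a series $F$, let $v(F)$ be the infimum of the valuations of its coefficients. Each space of cusp forms of weight at least $2$ on $\G_0(L)$ has a basis in $\Z[[q]]$ \cite[Theorem 3.52]{Sh}. Multiplying by a power of $\Delta$, we see that the coefficients of a nonzero weakly holomorphic form $F$ on $\G_0(L)$ generate a finitely generated subgroup of $\C$. So $v(F)$ is finite and attained, and Gauss's lemma $v(FF')=v(F)+v(F')$ holds for such forms.

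Define a weight $k$ and signs $\chi(e)$ by
\[
k=\begin{cases}6&\text{if }p=2,\\4&\text{if }p=3,\\p-1&\text{if }p\ge5,\end{cases}
\qquad\qquad
\chi(e)=\begin{cases}1&\text{if }p\le3,\\ \big(\frac ep\big)&\text{if }p\ge5.\end{cases}
\]
Then $\chi(\gamma)=\chi(\det\gamma)$ is a character of $\G$. Let $\MM$ be the space of holomorphic modular forms of weight $k$ and character $\chi$ on $\G_\lambda$.

\begin{Lemma}\label{lem:E}
There is a holomorphic form $E\in1+pq\Z_{(p)}[[q]]$ of weight $k$ and character $\chi$ on $\G$.
\end{Lemma}

\begin{proof}
Let $E_k$ be the level one Eisenstein series with constant term $1$. A matrix \eqref{eq:matrix} takes $E_k(h\tau)$ to $e^{k/2}E_k(eh\tau)$. Therefore
\[
E=\sum_{e\in S}\chi(e)e^{k/2}E_k(eh\tau)\Big/\sum_{e\in S}\chi(e)e^{k/2}
\]
has character $\chi$. For odd $p$ we have $E_k\equiv1\pmod p$, and the denominator is congruent modulo $p$ to $\#S$, a power of $2$. For $p=2$ we have $E_6\equiv1\pmod8$, and the denominator is $1$, $28$, $126$ or $1332$, none of which is divisible by $8$.
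\end{proof}

In particular $\MM\ne0$. Let $\Phi=q^r+\cdots$ be the element of $\MM$ with leading coefficient $1$ and with $r$ as large as possible. It is unique. Put
\[
\phi_j=\Phi\,\T^{r-j}=q^j+\cdots\quad(0\le j\le r),\qquad\qquad g=\frac{\theta\T}{\Phi}.
\]
The $\phi_j$ lie in $\MM$, and they form a basis because $r$ is maximal. The form $g$ has weight $2-k<0$ and character $\chi$ on $\G_\lambda$.

\begin{Lemma}\label{lem:Phi}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The form $\Phi$ transforms by a character under all of $\G$, and every exponent occurring in $\phi_j$ is congruent to $j$ modulo $h$.
\item[$(b)$] The series $\Phi$, $1/\Phi$ and $g$ have coefficients in $\OO$.
\item[$(c)$] The form $g$ is holomorphic on $\HH$ and vanishes at every cusp not $\G_\lambda$-equivalent to $\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The group $\G=\langle\G_\lambda,x\rangle$ acts on $\MM$, and uniqueness gives $\Phi|_kx=\zeta^r\Phi$. Now use \eqref{eq:support}.

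(b) Expanding $E$ in the basis $\phi_j$ gives $E=\Phi P(\T)$ with $P$ a monic polynomial. So $v(\Phi)+v(P(\T))=0$. Both series have leading coefficient $1$, so both valuations are at most $0$. Hence $v(\Phi)=0$, and the rest follows.

(c) Let $s\in\HH^*$ be inequivalent to $\infty$. The function $\T-\T(s)$ vanishes only on the orbit of $s$. We must have $\ord_s\Phi<\ord_s(\T-\T(s))$, since otherwise $\Phi/(\T-\T(s))=q^{r+1}+\cdots$ would lie in $\MM$. On the other hand, $\ord_s\theta\T$ equals $\ord_s(\T-\T(s))-1$ if $s\in\HH$, and equals $\ord_s(\T-\T(s))$ if $s$ is a cusp.
\end{proof}

\section{Iterates of $U_p$ modulo $p$}\label{sec:residue}

This section contains the main step of the proof. It shows that, modulo $\mm$, iteration of $U_p$ carries every element of $R$ into the small space $\MM$.

\begin{Proposition}\label{prop:key}
Let $f\in R$. For every sufficiently large $\ell$ there are $c_1,\dots,c_r\in\OO$ such that
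\[
f|U_p^\ell\equiv c_1\phi_1+\dots+c_r\phi_r\pmod\mm.
\]
\end{Proposition}

\begin{proof}
Since $f|U_p\in R$, it is enough to treat even $\ell$. Then $m=p^\ell-2(p^\ell-1)/k$ is an integer. It is at least $p^\ell/2$, and it is odd when $p$ is odd. The form
\[
E^*(\tau)=E(\tau)-p^kE(p\tau)\equiv1\pmod p
\]
has character $\chi$ on $\G[p]$, because $\det\gamma^*=\det\gamma$. For an integer $i\ge0$, put
\[
G=\T^ig,\qquad F=f\,G^{p^\ell}(E^*)^m.
\]
Then $F$ is weakly holomorphic on $\G_\lambda[p]$, of weight $(2-k)p^\ell+km=2$ and character $\chi^{p^\ell+m}=1$. At a cusp not $\G_\lambda$-equivalent to $\infty$, the form $g$ vanishes, while $\T$ and $E^*$ are holomorphic. So $F$ vanishes at all such cusps once $\ell$ is large, independently of $i$.

Choose $\sigma=\sm{a}{b}{N}{p}\in\G_0(N)$. The cosets of $\G_\lambda[p]$ in $\G_\lambda$ are distinguished by their bottom rows in $\mathbb P^1(\mathbb F_p)$. They are therefore represented by the identity and the matrices $\sigma\sm1j01$ with $0\le j<p$. The trace
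\[
F(\tau)+\sum_{j=0}^{p-1}(F|_2\sigma)(\tau+j)
\]
defines a differential on $\G_\lambda\backslash\HH^*$ with no pole except at $\infty$. The residue theorem gives
\begin{equation}\label{eq:residue}
\CT(F)=-p\,\CT(F|_2\sigma).
\end{equation}

We claim that $F|_2\sigma$ has coefficients in $\OO$. We have $p\,\sigma(\tau)=\sigma'(\tau/p)$ with $\sigma'=\sm{pa}{b}{N}{1}\in\G_0(N)$, so $\sigma$ takes $E(p\tau)$ to $p^{-k}E(\tau/p)$. Hence, as a series in $q^{1/p}$,
\[
F|_2\sigma=(f\circ\sigma)\,G^{p^\ell}\big(E(\tau)-E(\tau/p)\big)^m.
\]
The last factor is divisible by $p^m$, and $G$ has coefficients in $\OO$. The map $\tau\mapsto\sigma(p\tau)$ is an Atkin--Lehner involution of $\G_0(pN)$, so $f(\sigma(p\tau))$ is weakly holomorphic on that group, and $v(f\circ\sigma)>-\infty$. The claim therefore holds once $m\ge-v(f\circ\sigma)$, a condition which again does not involve $i$.

By \eqref{eq:residue}, we now have $\CT(F)\equiv0\pmod\mm$. Write $f=\sum a_jq^j$ and $G=\sum b_jq^j$. Since $E^*\equiv1$ and $a_j\in\Z$,
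\[
0\equiv\CT\big(fG^{p^\ell}\big)\equiv\sum_ja_{jp^\ell}\,b_{-j}^{\,p^\ell}\equiv\Big(\sum_ja_{jp^\ell}\,b_{-j}\Big)^{p^\ell}=\CT\big((f|U_p^\ell)\,G\big)^{p^\ell}\pmod\mm.
\]
Thus the series $u=(f|U_p^\ell)/\Phi\in q^{1-r}\OO[[q]]$ satisfies
\begin{equation}\label{eq:orth}
\CT(u\,\T^i\,\theta\T)\equiv0\pmod\mm\qquad\text{for all }i\ge0.
\end{equation}

Write $u=P(\T)+\rho$, with $P\in\OO[X]$ of degree less than $r$ and $\rho\in q\OO[[q]]$. The series $P(\T)\T^i\theta\T$ lies in the image of $\theta$, so it has no constant term. Hence \eqref{eq:orth} holds for $\rho$ as well. Since $\T^i\theta\T=-q^{-i-1}+\cdots$, taking $i=0,1,2,\dots$ in turn shows that every coefficient of $\rho$ lies in $\mm$. So $f|U_p^\ell\equiv\Phi P(\T)$, as required.
\end{proof}

\section{$p$-adic annihilation}\label{sec:ann}

We now prove Theorem~\ref{thm:main}. Section~\ref{ssec:zero} treats cases (a) and (b). Section~\ref{ssec:valence} settles $23$ of the families in case (c), and Section~\ref{ssec:seven} settles the other seven.

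\subsection{Annihilation in one step}\label{ssec:zero}

In case (a), the Hauptmodul is killed by $U_p$ because of \eqref{eq:support}.

In case (b) we have $h=1$, $p^2\mid n$, and $e\equiv1\pmod p$ for all $e\in S$. A matrix $\sm ABCD$ as in \eqref{eq:matrix} then has $AD\equiv1\pmod p$, and so $A\equiv D\pmod p$ because $p\le3$. Its conjugate by $\sm1{1/p}01$ is
\[
\begin{pmatrix}A+C/p&B+(D-A)/p-C/p^2\\ C&D-C/p\end{pmatrix},
\]
which is again of the form \eqref{eq:matrix}. Thus $\tau\mapsto\tau+1/p$ induces an automorphism of the modular curve fixing $\infty$, and so acts on the Hauptmodul $q^{-1}+O(q)$ by an affine map. This map must be multiplication by $\exp(-2\pi i/p)$. All exponents of the Hauptmodul are therefore congruent to $-1$ modulo $p$, and again $U_p$ kills it.

\subsection{Annihilation via the valence formula}\label{ssec:valence}

Let $\T'$ be a Hauptmodul in case (c), and let $\G$ be its base group. Suppose that $\T'$ is not $p$-adically annihilated. The integers $v(\T'|U_p^\ell)$ are nondecreasing and bounded, so they are eventually equal to some $\beta$. For large $\ell$, the function $f_\ell=p^{-\beta}\,\T'|U_p^\ell$ lies in $R$ by Lemma~\ref{lem:level}, and it is nonzero modulo $p$. Moreover $f_{\ell+1}=f_\ell|U_p$. By \eqref{eq:support}, the exponents of $f_\ell$ are congruent to $-p^\ell$ modulo $h$. So Proposition~\ref{prop:key} and Lemma~\ref{lem:Phi}(a) give
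\begin{equation}\label{eq:shape}
0\not\equiv f_\ell\equiv\sum_{\substack{1\le j\le r\\ j\equiv-p^\ell\ (\mathrm{mod}\ h)}}c_{\ell,j}\,\phi_j\pmod\mm\qquad\text{for all large }\ell.
\end{equation}
It remains to show that \eqref{eq:shape} is impossible. For even $\ell$ the sum runs over $j\equiv-1\pmod h$, so it is empty whenever
\begin{equation}\label{eq:small}
r<\max\{1,h-1\}.
\end{equation}

We bound $r$ by counting the zeros of $\Phi$ on $\G\backslash\HH^*$, using the variable $z=h\tau$. Weight each point of $\HH$ by the reciprocal of the order of its stabilizer. By the valence formula, the total number of zeros is $k\mu/12$, where $\mu=[\mathrm{SL}_2(\Z):\G_0(M)]/\#S$. The cusp $\infty$ contributes $r/h$. If $w\in\G_\lambda$ has trace zero, then $\Phi|_kw$ and $(-1)^{k/2}\Phi$ agree at the fixed point of $w$. So $\Phi$ vanishes there if $\chi(w)\ne(-1)^{k/2}$. Given $\nu$ inequivalent points of this kind with stabilizers of order two, we obtain
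\begin{equation}\label{eq:valence}
r\le h\Big(\frac{k\mu}{12}-\frac\nu2\Big).
\end{equation}
Table~\ref{tbl:valence} lists the resulting bounds.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.1}
$\begin{array}{l|c|lllll}
\G&\mu&p=2&p=3&p=5&p=7&p=11\\ \hline
1&1&1/2&1/3&1/3&1/2&5/6\\
2{+}&3/2&&1/2&1/2&3/4&\\
3{+}&2&1/2\ [1]&&2/3&&\\
5{+}&3&1/2\ [2]&&&&\\
6{+}&3&&&1/2\ [1]&&\\
7{+}&4&&&1/3\ [2]&&\\
11{+}&6&1^*\ [4]&&&&\\
3|3&1&3/2&&4/3&3/2&1\ [1]\\
4|2{+}&3/2&&&0\ [1]&1/2\ [1]&5/2^*\\
8|4{+}&3/2&&2&2&1\ [1]&\\
21|3{+}&4&&&1\ [2]&&\\
6|3&3&&&3^*&&\\
12|3{+}&3&&&3^*&&\\
8|4&3&&&4^*&&\\
16|2{+}&6&&&2^*\ [2]&&\\
24|4{+}6&6&&&8^*&&
\end{array}$
\caption{The bound \eqref{eq:valence}, with $\nu$ in brackets when it is nonzero.}\label{tbl:valence}
\end{table}

Where the table has $\nu>0$, we use the following points.
\begin{itemize}\itemsep=0pt
\item For $M=1,2,3$, the fixed point $i/\sqrt M$ of $z\mapsto-1/(Mz)$.
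\item For $M=6$, the fixed point of $\sm2{-1}6{-2}$.
\item For $M=5,7,8,11$, all fixed points of the Fricke involution on $X_0(M)$. By the Riemann--Hurwitz formula there are $2,2,2,4$ of them. None is a cusp, since $M$ is not a square. Each is fixed by an elliptic matrix of determinant $M$ whose trace is divisible by $M$, and hence is zero.
\end{itemize}
The stabilizers have order two. This is classical for $M\le3$. The other points lie outside $\Q(i)$ and $\Q(\sqrt{-3})$, so no rational M\"obius transformation of larger finite order fixes them. The involutions $w$ lie in $\G_\lambda$. For odd $h$ this follows from $w^2=1$, and for $4|2{+}$ and $8|4{+}$ it follows from \eqref{eq:lambda}. For $16|2{+}$, the Hauptmodul is an eta quotient (Table~\ref{tbl:forms}), so it is nonzero at the fixed point, which forces $\lambda(w)=1$. Finally, $\chi(w)\ne(-1)^{k/2}$ in each case: we have $\chi(w)=1$ for $p=2,7,11$, while for $p=5$ the determinants $2$, $7$ and $8$ are nonresidues.

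Every unstarred entry of Table~\ref{tbl:valence} gives \eqref{eq:small}. This proves the theorem for those $23$ families.

\subsection{The seven remaining families}\label{ssec:seven}

For the starred entries we write down $\Phi$. Put $z=h\tau$, $Q=q^h$ and $\eta_t=\eta(tz)$. The Hauptmoduln in Table~\ref{tbl:forms} are taken from \cite[Tables 3 and 4]{CN}.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|l|l|l|c}
p&\G&\T&\Phi&r\\ \hline
2&11{+}&q^{-1}+O(q)&-\eta_1^4\eta_{11}^4\,\theta\T&1\\
5&8|4&(\eta_1/\eta_2)^6&\eta_2^{16}/\eta_1^8&4\\
5&16|2{+}&(\eta_2\eta_4)^4/(\eta_1\eta_8)^4&\frac1{240}\big(E_4(z)-21E_4(2z)+84E_4(4z)-64E_4(8z)\big)&2\\
11&4|2{+}&(\eta_1/\eta_2)^{12}+64(\eta_2/\eta_1)^{12}&\big(2E_2(2z)-E_2(z)\big)\eta_1^8\eta_2^8&2\\
5&6|3&(\eta_1/\eta_2)^8&\eta_2^{16}/\eta_1^8&3\\
5&12|3{+}&\eta_2^{16}/(\eta_1\eta_4)^8&(\eta_1\eta_4/\eta_2)^8&3\\
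5&24|4{+}6&(\eta_2\eta_3)^3/(\eta_1\eta_6)^3&(\eta_1\eta_6)^{14}/(\eta_2\eta_3)^{10}&8
\end{array}$
\caption{The forms $\Phi$ for the starred entries.}\label{tbl:forms}
\end{table}

To see that the listed forms lie in $\MM$, recall the criterion of \cite[Theorems 1.64 and 1.65]{On}. A product $\prod_{t\mid M}\eta_t^{s_t}$ with even exponents and even weight is modular on $\G_0(M)$ if $24$ divides both $\sum ts_t$ and $\sum(M/t)s_t$. It is holomorphic if $\sum\gcd(c,t)^2s_t/t\ge0$ for every $c\mid M$. If also $s_t=s_{M/t}$ and $4$ divides the weight, then $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$ shows that it is fixed by the Fricke involution $W_M$. This accounts for all the eta quotients in the column for $\Phi$. The sign $\chi(M)=-1$ is required only for $16|2{+}$ and $4|2{+}$. There it holds because $W_8$ interchanges $E_4(z)$ with $64E_4(8z)$ and $E_4(2z)$ with $4E_4(4z)$, and because $W_2$ negates $2E_2(2z)-E_2(z)$. Each listed form has the largest order at $\infty$ that Table~\ref{tbl:valence} allows, so it is $\Phi$.

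\medskip\noindent\emph{The groups $11{+}$, $8|4$, $16|2{+}$ and $4|2{+}$.}
Here $p\equiv1\pmod h$, and the sum in \eqref{eq:shape} has a single term $c_{\ell,j}\phi_j$, with $j$ independent of $\ell$. These forms are
\begin{align*}
11{+}:\quad\phi_1&=q-4q^2+\cdots,\\
8|4:\quad\phi_3&=\eta_2^{10}/\eta_1^2=q^3+2q^7-5q^{11}-10q^{15}+\cdots,\\
16|2{+}:\quad\phi_1&=q(1-12Q+28Q^2+\cdots)(1+4Q+10Q^2+\cdots)=q-8q^3-10q^5+\cdots,\\
4|2{+}:\quad\phi_1&=q(1+16Q-156Q^2+256Q^3+870Q^4-2496Q^5+\cdots)\\
&\qquad\times(1+52Q+834Q^2+4760Q^3+24703Q^4+94980Q^5+\cdots)\\
&=q+\cdots+3916q^{11}+\cdots.
\end{align*}
The coefficient of $q^{pj}$ in $\phi_j$ is $-4$, $-10$, $-10$ and $3916=11\cdot356$ respectively, and in each case it is divisible by $p$. Comparing coefficients of $q^j$ in $f_{\ell+1}=f_\ell|U_p$ gives $c_{\ell+1,j}\equiv0$, which contradicts \eqref{eq:shape}.

\medskip\noindent\emph{The groups $6|3$ and $12|3{+}$.}
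For large even $\ell$, \eqref{eq:shape} reads $f_\ell\equiv c_{\ell,2}\phi_2$ and $f_{\ell+1}\equiv c_{\ell+1,1}\phi_1$. For both groups $\phi_2=\eta(6\tau)^8$, which has no $q^5$ term. So $c_{\ell+1,1}\equiv0$, again a contradiction.

\medskip\noindent\emph{The group $24|4{+}6$.}
Here $f_\ell\equiv c_{\ell,3}\phi_3+c_{\ell,7}\phi_7$. Using $(1-X)^5\equiv1-X^5$, we find that modulo $5$
\begin{align*}
\phi_3&=\frac{(\eta_2\eta_3)^5}{\eta_1\eta_6}\equiv q^3\big(1+Q+2Q^2+3Q^3+2Q^5+2Q^6+Q^7+4Q^8+\cdots\big),\\
\phi_7&=\frac{(\eta_1\eta_6)^{11}}{(\eta_2\eta_3)^7}\equiv q^7\big(1+4Q+Q^2+Q^4+Q^5+2Q^6+3Q^7+\cdots\big),
\end{align*}
where $Q=q^4$. Hence $\phi_3|U_5\equiv3q^3+4q^7+\cdots$ and $\phi_7|U_5\equiv q^3+3q^7+\cdots$. Comparing coefficients of $q^3$ and $q^7$ in $f_{\ell+1}=f_\ell|U_5$ gives
\[
\begin{pmatrix}c_{\ell+1,3}\\c_{\ell+1,7}\end{pmatrix}\equiv\begin{pmatrix}3&1\\1&2\end{pmatrix}\begin{pmatrix}c_{\ell,3}\\c_{\ell,7}\end{pmatrix}\pmod\mm.
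\]
The square of this matrix is zero modulo $5$, so $f_{\ell+2}\equiv0$. This contradicts \eqref{eq:shape} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
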